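# Optimal stability estimates and instability for black solitons of quasilinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Quiniou proved that the black soliton of a quasilinear Schrödinger equation is orbitally stable, with Hölder exponent $1/8$, under the Vakhitov–Kolokolov condition $P'(0)<0$. We raise the exponent to the optimal value $1$ and show that this Lipschitz estimate holds if and only if $P'(0)<0$. If $P'(0)>0$, the soliton is nonlinearly unstable, and the instability develops before any blow-up. At the threshold $P'(0)=0$ we prove stability and instability results that appear to be new even for semilinear equations.

## 1. Introduction

### 1.1 Setting

We study
$$i\Psi_t+\Psi_{xx}+\big(f(\rho)+2k(\rho)\rho_{xx}+k'(\rho)\rho_x^2\big)\Psi=0,\qquad \rho=|\Psi|^2,\quad x\in\mathbb R,\tag{1}$$
with $|\Psi|\to1$ at infinity. For $k=\frac\kappa2h'^2$, the quasilinear term is $\kappa\Psi h'(\rho)\partial_{xx}h(\rho)$. This is the equation of [LQ], with the background rescaled to $1$.

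Put $F(\rho)=\int_\rho^1f$ and $a(\rho)=1+4\rho k(\rho)$. Throughout we make the assumptions of [LQ]:
$$f,k\in C^\infty([0,\infty);\mathbb R),\quad f(1)=0>f'(1),\quad F>0\text{ on }[0,1),\quad a>0\text{ on }[0,1].$$
Fix $\rho_*>1$ such that $a>0$ on $[0,\rho_*]$.

Write $v\cdot w=\operatorname{Re}(v\bar w)$ and $(v,w)=\int v\cdot w$. The energy space $X=\{u\in H^1_{\rm loc}:u'\in L^2,\ |u|^2-1\in L^2\}$ carries the distance
$$d(u,v)^2=\|u'-v'\|_2^2+\||u|-|v|\|_2^2+|u(0)-v(0)|^2 .$$
The energy and the momentum are
$$E(u)=\int|u'|^2+k(\rho)\rho'^2+F(\rho),\qquad \mathcal P(u)=\lim_{R\to\infty}\Big(\int_{-R}^Riu\cdot u'-[\arg u]_{-R}^R\Big)\in\mathbb R/2\pi\mathbb Z .$$
Let $Q(u)\in(-\pi,\pi]$ represent $\mathcal P(u)-\pi$.

The black soliton $U_0$ is defined by $U_0'=\sqrt{F(U_0^2)/a(U_0^2)}$ and $U_0(0)=0$. It belongs to a smooth branch of travelling waves $U_c(x-ct)$, recalled in Section 2. The function
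$$p(c)=Q(U_c)$$
is smooth and odd. For $c>0$, the momentum denoted $P_\kappa(c)$ in [LQ] is $\pi+p(c)$. The distance to the orbit of $U_0$ is
$$D(u)=\inf_{z,\varphi}d\big(e^{-i\varphi}u(\cdot+z),U_0\big).$$
As in [GS] and in the coercivity estimate of [LQ], we translate $u$ rather than $U_0$. Thus the point term of $d$ is evaluated at the centre of the soliton.

A *solution* is a distributional solution $\Psi\in C([0,T);X)$ of (1) that conserves $E$ and $\mathcal P$. This includes the solutions considered in [LQ]. We call $U_0$ *orbitally stable* if $\sup_{t<T}D(\Psi(t))\to0$ as $d(\Psi(0),U_0)\to0$, uniformly over solutions. In Section 4 we show that data near $U_0$ in $U_0+H^3$ generate a unique maximal *strong solution*, whose lifespan we denote by $T_{\max}$.

### 1.2 Known results

* For the Gross–Pitaevskii equation ($k=0$, $f=1-\rho$), orbital stability is due to Béthuel–Gravejat–Saut–Smets [BGSS] and Gérard–Zhang [GZ]. Gravejat and Smets [GS] proved a Lipschitz estimate and asymptotic stability. Alejo and Corcho [AC] adapted the orbital stability argument of [GS] to $f=1-\rho^2$. Both [GS] and [AC] use explicit formulas for the solitons.
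* For $k=0$ and general $f$, Chiron [C] proved orbital stability when $p'(0)<0$ by a variational method. Instability when $p'(0)>0$ is due to Di Menza–Gallo [DG] and Chiron [C].
* For (1), Le Quiniou [LQ, Theorem 1.2] extended Chiron's method. If $p'(0)<0$, he obtains estimate (2) below with right-hand side $K\delta^{1/8}$. For instability of the quasilinear black soliton, [LQ] reports only numerical evidence.

For nonvanishing waves, see [L, BDDJ, A], and [C] for a degenerate case. Those results use the Madelung transform, which is unavailable near $U_0$. I know of no previous nonlinear result for black solitons with $p'(0)=0$.

### 1.3 New results

**Theorem 1 (stability).** *Suppose $p(c)=-\nu c^m+O(c^{m+2})$, with $\nu>0$ and $m\ge1$ odd. There are $\delta_0,K>0$ with the following property. For every solution with $\delta=d(\Psi(0),U_0)\le\delta_0$, there are $z,\varphi,c\in C^1([0,T))$ such that $u(t)=e^{-i\varphi(t)}\Psi(t,\cdot+z(t))$ satisfies*
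$$|\dot z|+|\dot\varphi|+d(u,U_0)\le K\delta^{1/m},\tag{2}$$
$$|\dot z-c|+|\dot\varphi|+|\dot c|+d(u,U_c)\le K\delta^{(m+1)/(2m)}\tag{3}$$
*on $[0,T)$. In particular, if $p'(0)<0$, both right-hand sides are $K\delta$.*

*If one only assumes $p<0$ on some interval $(0,c_0)$, then $U_0$ is still orbitally stable.*

**Theorem 2 (instability before blow-up).** *Suppose $p'(0)>0$. There are $g\in C_c^\infty$ and $\delta_1,K>0$ such that, for all small $\varepsilon>0$, the strong solution with datum $U_0+\varepsilon g$ satisfies $D(\Psi(t))=\delta_1$ at some time $t<T_{\max}$ with $t\le K|\log\varepsilon|$.*

**Theorem 3 (the threshold).** *Suppose $p'(0)=0$, and let $g\in C_c^\infty$ satisfy $(iU_0',g)\ne0$. There are $\delta_1,K>0$ such that the following hold for all small $\varepsilon>0$. Here $\Psi$ is the strong solution with datum $U_0+\varepsilon g$, and $D^*=\sup_{t<T_{\max}}D(\Psi(t))$.*

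*(a) $D^*\ge\varepsilon^{1/3}/K$.*

*(b) If $p(c)=O(c^m)$ for a given odd $m\geq3$, then $D^*\ge\varepsilon^{1/m}/K$ or $T_{\max}<\infty$.*

*(c) If $p$ is nondecreasing near $0$, then $D^*\ge\delta_1$ or $T_{\max}<\infty$.*

*If $k\equiv0$, the first alternative always holds in (b) and (c).*

**Corollary 4.**

*(i) Let $1/3<\beta\le1$. An estimate $\sup_tD(\Psi(t))\le K\,d(\Psi(0),U_0)^\beta$ holds for all solutions starting near $U_0$ if and only if $p'(0)<0$.*

*(ii) If $k\equiv0$ and $f$ is real-analytic on $[0,1]$, then $U_0$ is orbitally stable if and only if $p$ is strictly decreasing near $0$.*

*(iii) Let $f=1-\rho$, $h(\rho)=\rho$ and $\kappa>-1/2$, and let $\kappa_0\approx3.636$ be the threshold found in [LQ]. Then $U_0$ is orbitally stable if and only if $\kappa\le\kappa_0$. The best exponent is $1$ for $\kappa<\kappa_0$ and $1/3$ for $\kappa=\kappa_0$.*

An exponent larger than $1$ fails already at $t=0$. As in [LQ], global existence for $k\not\equiv0$ is not claimed, which explains the alternatives in Theorem 3(b) and (c). Theorems 1, 2, 3(a) and Corollary 4 have no such alternative.

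The proofs rest on three tools.

1. A chart near $U_0$ in which $E$ and $Q$ are smooth and the Hessian is coercive in codimension three. Nonlinear coordinates on the energy space were used in higher dimensions in [LWZ]. Modulating the speed near the black soliton follows [GS].
2. An $H^3$ estimate, obtained by the classical device of differentiating the equation in time.
3. A virial identity at the threshold, with a correction that averages the phase over all scales.

The instability functionals descend from [GSS, L]. See [M] for degenerate ground states in an abstract setting, and [PKA] for the formal dynamics of dark solitons near the threshold.

Implicit constants depend only on $f$, $k$ and, where relevant, on $g$ and $m$.

## 2. The solitons and a chart

### 2.1 The branch

Equation (1) reads $i\Psi_t=\mathcal N(\Psi)$, where
$$\mathcal N(u)=-u''+V[u]u,\qquad V[u]=-f(\rho)-(2k(\rho)\rho')'+k'(\rho)\rho'^2 .$$
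For $u\in X$, this defines an element of $H^{-1}$. Put $\mathcal N_c(u)=\mathcal N(u)+icu'$. For regular $u$,
$$\mathcal N(u)=-A(u)u''+\Gamma(u)(u',u')-f(\rho)u,\qquad A(u)\xi=\xi+4k(\rho)(u\cdot\xi)u,\tag{4}$$
where $\Gamma(u)$ is bilinear and smooth in $u$. The symmetric matrix $A(u)$ has eigenvalues $1$ and $a(\rho)$. Moreover,
$$iu\cdot\mathcal N_c(u)=\big(\tfrac c2\rho-iu\cdot u'\big)',\qquad 2u'\cdot\mathcal N_c(u)=\big(F(\rho)-|u'|^2-k(\rho)\rho'^2\big)'.\tag{5}$$

Let $b(c)$ be the small solution of $2b\sqrt{F(b^2)}=c(1-b^2)$. It is smooth and odd, with $b'(0)>0$. Define $U_c$ by
$$\mathcal N_c(U_c)=0,\qquad U_c(0)=ib,\qquad U_c'(0)=\sqrt{F(b^2)}.$$
By uniqueness, $U_c(-x)=-\overline{U_c(x)}$ and $U_{-c}=\overline{U_c}$. By (5), $\rho_c=|U_c|^2$ satisfies
$$iU_c\cdot U_c'=\tfrac c2(\rho_c-1),\qquad a(\rho_c)\rho_c'^2=4\rho_cF(\rho_c)-c^2(1-\rho_c)^2 .\tag{6}$$

For small $c$ and $x\ge1$, this gives $\rho_c'=(1-\rho_c)G(c,\rho_c)$, where $G$ is smooth and positive up to $\rho=1$. Separating variables shows that $1-\rho_c(x)$ is a smooth function of $(c,e^{-G(c,1)x})$ that vanishes with its second argument. Hence $\rho_c-1$, $U_c'$ and all their $(c,x)$-derivatives decay exponentially, uniformly for small $c$.

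We have $U_c(\pm\infty)=\pm e^{\pm i\sigma(c)}$ with $\sigma$ smooth and odd, and
$$p(c)=\frac c2\int(\rho_c-1)-2\sigma(c).\tag{7}$$
If $f$ and $k$ are analytic on $[0,1]$, both terms are analytic in $c$. To see this, use analytic dependence on parameters for $|x|\le 1$, and take $\rho_c$ as integration variable for $x\ge1$.

Set $\psi=\partial_cU_c|_{c=0}$. This function is purely imaginary and even, and $\psi(0)=ib'(0)$. The potential $V_0=V[U_0]=U_0''/U_0$ is smooth and decays exponentially. Fix $\ell\in(0,1)$ so small that
$$\psi(\ell)\ne0,\qquad \int_{-\ell}^\ell v'^2+V_0v^2\ge\frac12\int_{-\ell}^\ell v'^2\quad\text{for all real }v\in H^1_0(-\ell,\ell).\tag{8}$$

### 2.2 The chart

Let $\mathcal H$ be the real Hilbert space of pairs $y=(w,\vartheta)$ such that

* $w\in H^1(\mathbb R;\mathbb C)$ is real-valued on $|x|\ge\ell$;
* $\vartheta\in H^1_{\rm loc}(\mathbb R;\mathbb R)$ is affine on $[-\ell,\ell]$, and $\vartheta'\in L^2$.

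Its norm is given by $\|y\|^2=\|w\|_{H^1}^2+\|\vartheta'\|_2^2+\vartheta(0)^2$. Define
$$\Phi(y)=e^{i\vartheta}(U_0+w).$$

**Lemma 5.** *Every $u\in X$ close to $U_0$ equals $\Phi(y)$ for a unique small $y$. The curve $y_c=(w_c,\vartheta_c)=\Phi^{-1}(U_c)$ is smooth in $\mathcal H$. For small $c$, with $r=d(u,U_c)$, we have $\|y-y_c\|\simeq r$ and*
$$\|\rho-\rho_c\|_{H^1}+\Big\|\frac{u'}u-\frac{U_c'}{U_c}\Big\|_{L^2(|x|>\ell)}+\|\mathcal N_c(u)\|_{H^{-1}}\lesssim r.\tag{9}$$

*Proof.* By Cauchy–Schwarz,
$$|u(x)-U_c(x)|\le r(1+|x|^{1/2}).\tag{10}$$
The inequality $\|v\|_\infty^2\le\|v\|_2\|v'\|_2$ shows that $|u|-|U_0|$ is uniformly small. So $|u|\simeq1$ on $|x|\geq\ell$. On $\pm x\ge\ell$, write $u=\pm|u|e^{i\vartheta}$ with $\vartheta(\pm\ell)$ small. Extend $\vartheta$ affinely, and put $w=e^{-i\vartheta}u-U_0$. This is the only possible choice of a small $y$. Smoothness of $y_c$ follows from Section 2.1.

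On $|x|\ge\ell$,
$$|u'/u-U_c'/U_c|\lesssim|u'-U_c'|+|U_c'||u-U_c|.$$
By (10), this has $L^2$ norm $O(r)$. On this set we also have $u'/u=|u|'/|u|+i\vartheta'$ and $w-w_c=\pm(|u|-|U_c|)$. On $[-\ell,\ell]$, both $u-U_c$ and $\vartheta-\vartheta_c$ are $O(r)$ in $H^1$. Hence $\|y-y_c\|\lesssim r$.

Conversely, $\Xi(y)=(U_0+w)'+i\vartheta'(U_0+w)$ is locally Lipschitz from $\mathcal H$ to $L^2$, and
$$u'-U_c'=e^{i\vartheta}\big(\Xi(y)-\Xi(y_c)\big)+(e^{i(\vartheta-\vartheta_c)}-1)U_c'.$$
Since $|\vartheta-\vartheta_c|\le\|y-y_c\|(1+|x|^{1/2})$ and $||u|-|U_c||\le|w-w_c|$, we get $r\lesssim\|y-y_c\|$.

Finally, $\rho=|U_0+w|^2$ gives $\|\rho-\rho_c\|_{H^1}\lesssim r$, so $\|V[u]-V[U_c]\|_{H^{-1}}\lesssim r$. Multiplication by $u$ is bounded on $H^{\pm1}$. The last bound in (9) now follows from (10) and
$$\mathcal N_c(u)=-(u-U_c)''+ic(u-U_c)'+(V[u]-V[U_c])u+V[U_c](u-U_c).\qquad\square$$

In the chart, with $v=U_0+w$ and $\rho=|v|^2$, the energy and momentum become
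$$\mathbf E(y)=\int|v'+i\vartheta'v|^2+k(\rho)\rho'^2+F(\rho),\qquad \mathbf Q(y)=\int_{-\ell}^\ell iv\cdot v'+\int\vartheta'(\rho-1).$$
Since $H^1\subset L^\infty$ and $F(1)=F'(1)=0$, both are smooth on $\mathcal H$. Put $S_c=\mathbf E-c\mathbf Q$.

For $\hat y=(\hat w,\hat\vartheta)$ and $u=\Phi(y)$, write $\Phi'(y)\hat y=e^{i\vartheta}\hat w+i\hat\vartheta u$. If $\hat\vartheta\in H^1$, integration by parts gives
$$S_c'(y)\hat y=2\big(\mathcal N_c(u),\Phi'(y)\hat y\big),\qquad \mathbf Q'(y)\hat y=-2\big(iu',\Phi'(y)\hat y\big).\tag{11}$$
Compactly supported pairs are dense in $\mathcal H$, because cutting off a constant at scale $R$ costs $O(R^{-1/2})$. Therefore $S_c'(y_c)=0$. Differentiating in $c$, we obtain
$$S_c''(y_c)(\partial_cy_c,\cdot)=\mathbf Q'(y_c),\qquad S_c(y_c)=E(U_0)-\int_0^cp .\tag{12}$$
Also, when $D(u)$ is small,
$$|E(u)-E(U_0)|\lesssim D(u)^2,\qquad|Q(u)|\lesssim D(u).\tag{13}$$

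## 3. Coercivity and proof of Theorem 1

The map $\mathcal T=\Phi'(0):(w,\vartheta)\mapsto w+i\vartheta U_0$ is an isomorphism from $\mathcal H$ onto
$$\mathcal Z=\{\xi=\xi_1+i\xi_2:\ \xi_1\in H^1,\ \xi_2'\in L^2\},\qquad\|\xi\|^2=\|\xi_1\|_{H^1}^2+\|\xi_2'\|_2^2+\xi_2(0)^2.$$
Since $U_0$ is a critical point, $\mathbf E''(0)(y,y)=2q(\mathcal Ty)$, where $q$ is the quadratic form of the linearized operator $\mathcal N'(U_0)$:
$$q(\xi)=\int a(U_0^2)\xi_1'^2+V_1\xi_1^2+\int\xi_2'^2+V_0\xi_2^2 .$$
This holds first for compactly supported $y$, and then by density. The potential $V_1$ is smooth and tends to $-2f'(1)>0$ at infinity. We also write $q(\cdot,\cdot)$ for the associated bilinear form. The symmetries of the equation, (11) and (12) give
$$q(U_0',\cdot)=q(iU_0,\cdot)=0,\qquad q(\psi,\xi)=-(iU_0',\xi),\qquad q(\psi)=\tfrac12p'(0).\tag{14}$$

**Lemma 6.** *There are $g_1,g_2,g_3\in C_c^\infty(-1,1)$ such that the map $\mathcal L\xi=((\xi,g_j))_{j=1}^3$ is invertible on $\operatorname{span}(U_0',iU_0,\psi)$, and*
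$$q(\xi)\ge\lambda\|\xi\|^2-C|\mathcal L\xi|^2\qquad(\xi\in\mathcal Z)$$
*for some $\lambda,C>0$. No assumption on $p$ is needed.*

*Proof.* First consider $\mathcal L_0\xi=(\xi_1(0),\xi_2(\ell),\xi_2(-\ell))$. It is invertible on the given span, because $U_0'(0)>0$, $U_0$ is odd, $\psi$ is even, and $U_0(\ell)\psi(\ell)\neq0$.

Suppose $\mathcal L_0\xi=0$. The Sturm–Liouville operator acting on $\xi_1$ has strictly positive essential spectrum and the positive null function $U_0'$. So $0$ is its simple, isolated, lowest eigenvalue. Its form is therefore coercive on the closed hyperplane $\{\xi_1(0)=0\}$ of $H^1$, which does not contain $U_0'$.

On $|x|\ge\ell$, write $\xi_2=\vartheta U_0$. Then $\vartheta(\pm\ell)=0$ and
$$\xi_2'^2+V_0\xi_2^2=U_0^2\vartheta'^2+(U_0U_0'\vartheta^2)'.$$
With (8), this gives
$$q(i\xi_2)\ge\frac12\int_{-\ell}^\ell\xi_2'^2+\int_{|x|>\ell}U_0^2\vartheta'^2\gtrsim\|i\xi_2\|^2 .$$
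Thus the bounded form $q$ is coercive on $\ker\mathcal L_0$, and the stated inequality follows for $\mathcal L_0$.

Both conclusions persist under small perturbations of $\mathcal L_0$ in operator norm. Mollifying the three point evaluations is such a perturbation. $\square$

The function $\min(D,1/2)$ is continuous on $X$. Indeed, only those $z$ with $|u(z)|\le1/2$ matter in the infimum, and they lie in a bounded set, locally uniformly in $u$. This justifies the continuity arguments below.

**Proposition 7.** *There is $\delta_*>0$ with the following property. Let $\Psi$ be a solution with $D(\Psi(t))<\delta_*$ on $[0,T)$, and let $E$ and $Q$ denote its conserved quantities. There are $C^1$ functions $z,\varphi,c$ such that*
$$u=e^{-i\varphi}\Psi(t,\cdot+z),\qquad r=d(u,U_c)$$
*satisfy $\mathcal L(u-U_c)=0$ and*
$$|c|+r\simeq d(u,U_0)\simeq D(\Psi),\qquad|\dot z-c|+|\dot\varphi|+|\dot c|\lesssim r,\tag{15}$$
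$$r^2\simeq E-E(U_0)-cQ+\int_0^cp .\tag{16}$$

*Proof.* The map $(v,z,\varphi,c)\mapsto\mathcal L(e^{-i\varphi}v(\cdot+z)-U_c)$ is smooth for $v\in H^{-1}(-2,2)$ and small parameters, since the translation can be moved onto the $g_j$. By Lemma 6, its Jacobian in $(z,\varphi,c)$ is invertible at $(U_0,0,0,0)$. For $v\in X$ near $U_0$, the implicit function theorem gives locally unique parameters with $|z|+|\varphi|+|c|+r\lesssim d(v,U_0)$. Applying this after a nearly optimal translation and rotation gives the first part of (15).

The parameters are unique, modulo $2\pi$ in $\varphi$, among those with $|c|+r$ small. Indeed, for two such triples, $\||U_0|(\cdot+z_1-z_2)-|U_0|\|_2$ is small, so $z_1-z_2$ is small. By (10), $\varphi_1-\varphi_2$ is then small modulo $2\pi$, and local uniqueness applies. Since $\Psi$ is $C^1$ in time with values in $H^{-1}_{\rm loc}$, the parameters are $C^1$.

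The function $u$ solves
$$iu_t=\mathcal N_c(u)+i(\dot z-c)u'+\dot\varphi u .\tag{17}$$
Differentiating the constraint gives
$$\mathcal L\big((\dot z-c)u'-i\dot\varphi u-\dot c\,\partial_cU_c\big)=\mathcal L\big(i\mathcal N_c(u)\big).$$
The right-hand side is $O(r)$ by (9), and the matrix on the left is uniformly invertible. This completes (15).

Let $u=\Phi(y)$ and $\xi=\mathcal T(y-y_c)$, so that $\|\xi\|\simeq r$. The map $\Phi$ is smooth into $H^1(-1,1)$, so the constraint gives $|\mathcal L\xi|\lesssim(|c|+r)r$. Taylor's formula and Lemma 6 yield
$$S_c(y)-S_c(y_c)=q(\xi)+O\big((|c|+r)r^2\big)\simeq r^2 .$$
By (12), this is (16). $\square$

We call $\{D<\delta_*\}$ *the tube*, and we decrease $\delta_*$ when needed.

**Proof of Theorem 1.** Suppose $p<0$ on $(0,c_0)$. Then $W(c)=-\int_0^cp$ is even and strictly increasing in $|c|$ near $0$. As long as the solution is in the tube, (13) and (16) give
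$$W(c)+r^2\lesssim\delta^2+|c|\delta .$$
Hence $|c|+r\to0$ as $\delta\to0$, uniformly in time. By continuity, the solution never leaves the tube when $\delta$ is small, and $U_0$ is orbitally stable.

If $W(c)\simeq|c|^{m+1}$, then either $|c|\le\delta$ or $|c|^m\lesssim\delta$. In both cases $|c|\lesssim\delta^{1/m}$, and so $r^2\lesssim\delta^{1+1/m}$. Now (15) gives (2) and (3). $\square$

## 4. Strong solutions

A *strong solution* is a distributional solution of (1) such that, on compact time intervals,
$$\Psi-U_0\in L^\infty H^3\cap W^{1,\infty}H^1,\qquad \sup|\Psi|^2<\rho_*.$$
A local theory in $H^s$, $s>5/2$, is announced in [LQ]. We prove what we need directly.

Let $|u|^2\le\rho_*$. The symmetric form $B_u(v,\tilde v)=(\mathcal N'(u)v,\tilde v)$ is half the second variation of $\int A(u)u'\cdot u'+F(\rho)$. The integrand of $B_u(v,v)$ is
$$A(u)v'\cdot v'+O\big(|u'||v||v'|+(1+|u'|^2)|v|^2\big).$$
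Using $\|v\|_\infty^2\le\|v\|_2\|v'\|_2$ and interpolation, we see that $B_u$ is bounded on $H^1$ and that
$$B_u(v,v)\ge\lambda\|v\|_{H^1}^2-C\|v\|_{H^{-1}}^2,\qquad|\partial_uB_u[\tilde v](v,v)|\le C\|\tilde v\|_{H^1}\|v\|_{H^1}^2 .\tag{18}$$
The constants depend only on a bound for $\|u'\|_2$.

We also use an elliptic estimate. Let $\Pi$ be the identity or the Fourier projection onto an interval $[-n,n]$. Let $u=U_0+w$, with $w=\Pi w\in H^3$ and $|u|^2\le\rho_*$.

**(Ell)** *For $j=0,1$, the norm $\|w\|_{H^{j+2}}$ is bounded in terms of $\|w\|_{H^1}$ and $\|\Pi\mathcal N(u)\|_{H^j}$, uniformly in $\Pi$.*

For $j=0$, pair (4) with $w''$ and use $\|w'\|_4^2\le\|w'\|_2^{3/2}\|w''\|_2^{1/2}$. For $j=1$, pair the derivative of (4) with $w'''$. The lower-order terms are then controlled by $\|w\|_{H^2}$.

**Lemma 8.** *Let $\Psi_0=U_0+w_0$, with $w_0\in H^3$ and $\sup|\Psi_0|^2<\rho_*$. There is a unique strong solution on some interval $[0,T_0]$. It conserves $E$ and $\mathcal P$, and $\|\Psi_t\|_{H^1}\le C\|\mathcal N(\Psi_0)\|_{H^1}$ on this interval. Here $T_0$ and $C$ depend only on an upper bound for $\|w_0\|_{H^3}$ and a lower bound for $\rho_*-\sup|\Psi_0|^2$.*

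*Proof.* *Existence.* Solve the ODE $iw_t=\Pi\mathcal N(U_0+w)$, $w(0)=\Pi w_0$, in $\Pi L^2$. With $u=U_0+w$, the function $v=w_t$ solves $iv_t=\Pi\mathcal N'(u)v$. Hence $B_u(v,v_t)=(iv_t,v_t)=0$, and
$$\frac d{dt}B_u(v,v)=\partial_uB_u[v](v,v),\qquad\frac d{dt}\|v\|_2^2=2B_u(v,iv).$$
So $\mathcal G=B_u(v,v)+C\|v\|_2^2\simeq\|v\|_{H^1}^2$ satisfies $\dot{\mathcal G}\le C(1+\mathcal G^{1/2})\mathcal G$, as long as $w$ stays close to $w_0$ in $H^1$. Since $w_t=v$, this condition holds on an interval $[0,T_0]$ independent of large $n$. By (Ell), $w$ is bounded in $H^3$ there. A subsequence converges in $C([0,T_0];H^2_{\rm loc})$ to a strong solution with the stated bound.

*Conservation.* We have $\frac d{dt}E=2(\mathcal N(\Psi),\Psi_t)=0$. Also, $\mathcal P(U_0+w)=\pi-2(iU_0',w)+(iw,w')$, so $\frac d{dt}\mathcal P=2(\Psi_x,\mathcal N(\Psi))=0$ by (5).

*Uniqueness.* For later use, fix $s\in\mathbb R$ and let $\Psi^1,\Psi^2$ be strong solutions of $i\Psi_t=\mathcal N_s(\Psi)$. Put $\Delta=\Psi^1-\Psi^2$ and
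$$\bar B(v,\tilde v)=\int_0^1B_{\Psi^2+\theta\Delta}(v,\tilde v)\,d\theta+s(iv',\tilde v).$$
Then $\bar B(\Delta,\cdot)=(i\Delta_t,\cdot)$, so $\bar B(\Delta,\Delta_t)=0$. By (18),
$$\Big|\frac d{dt}\bar B(\Delta,\Delta)\Big|\le C\big(\|\Psi^1_t\|_{H^1}+\|\Psi^2_t\|_{H^1}\big)\|\Delta\|_{H^1}^2 .\tag{19}$$
For $s=0$, Gronwall's lemma applied to $\bar B(\Delta,\Delta)+C\|\Delta\|_2^2$ gives uniqueness. $\square$

**Lemma 9.** *Let $g\in C_c^\infty$ and let $\varepsilon>0$ be small. Suppose that the strong solution with datum $U_0+\varepsilon g$ stays in the tube on $[0,T_*)$, where $T_*\le T_{\max}$ and $T_*<\infty$. Put $N(t)=\|\Psi_t+c(t)\Psi_x\|_{H^1}$. For almost every $t<T_*$,*
$$N(t)^2\lesssim\varepsilon^2+r(t)^2+\mathcal J(t),\qquad\text{where }\ \mathcal J(t)=\int_0^t(N+r)N^2 .\tag{20}$$
*If $N$ is essentially bounded on $[0,T_*)$, or if $k\equiv0$, then $T_*<T_{\max}$.*

*Proof.* For fixed $s\in\mathbb R$, put
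$$v_s=\Psi_t+s\Psi_x=-i\mathcal N_s(\Psi),\qquad\mathcal E_s(t)=B_\Psi(v_s,v_s)+s(iv_s',v_s).$$
Apply (19) to $\Psi(t,\cdot+st)$ and its translate in time by $\tau$. Integrate, divide by $\tau^2$, and let $\tau\to0$. Lipschitz functions with values in $H^1$ are differentiable almost everywhere. We find that $\mathcal E_s$ agrees almost everywhere with a locally Lipschitz function, and
$$|\partial_t\mathcal E_s|\lesssim\|v_s\|_{H^1}^3 .$$
Since $\mathcal E_s$ is a cubic polynomial in $s$, its coefficients have locally Lipschitz representatives. The inequality then holds for all $s$, outside a single null set of times.

Next, $\mathcal N_s'(\Psi)\Psi_x=\partial_x\mathcal N_s(\Psi)=iv_s'$, so $\partial_s\mathcal E_s=3(iv_s',v_s)$. With $|\dot c|\lesssim r$, we obtain
$$\Big|\frac d{dt}\mathcal E_{c(t)}(t)\Big|\lesssim(N+r)N^2 .$$
Near $t=0$, Lemma 8 and (15) give $N\lesssim\varepsilon$. By (18), (9) and the smallness of $c$, we have $\mathcal E_c\ge\frac\lambda2N^2-Cr^2$. This proves (20).

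Suppose $N$ is bounded. Since $\|\Psi_x\|_2$ is bounded in the tube, $\Psi_t$ is bounded in $L^2$, and $\Psi-U_0$ is bounded in $H^1$ on $[0,T_*)$. By (Ell), $\Psi-U_0$ is bounded in $H^2$. Hence $\Psi_t$ is bounded in $H^1$, and (Ell) gives an $H^3$ bound. In the tube, $|\Psi|^2\le1+C\delta_*<\rho_*$. Lemma 8 therefore continues the solution beyond $T_*$.

If $k\equiv0$, Duhamel's formula and Gronwall's lemma give
$$\|\Psi(t+\tau)-\Psi(t)\|_{H^1}\le e^{Ct}\|\Psi(\tau)-\Psi(0)\|_{H^1}$$
in the tube. So $\Psi_t$ is bounded in $H^1$ on $[0,T_*)$, and we conclude in the same way. $\square$

## 5. Proof of Theorem 2

**Step 1: a negative direction.** We have $q(i|U_0|)=\int(U_0U_0')'=0$. By (14), $q(\psi)>0$ and $q(\psi,i|U_0|)=-\int U_0'|U_0|=-1$. Hence $\xi_*=i|U_0|+\psi/q(\psi)$ satisfies
$$q(\psi,\xi_*)=0,\qquad q(\xi_*)=-1/q(\psi)<0 .$$
By density, there is a purely imaginary $g\in C_c^\infty$ with
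$$q(g)<0,\qquad(iU_0',g)=0,\qquad(U_0,g)=0.\tag{21}$$
The last condition is automatic because $U_0$ is real.

By Lemma 6, $\mathcal Z_1=\ker\mathcal L\oplus\mathbb R\psi$ is a closed complement of $\operatorname{span}(U_0',iU_0)$. Let $\tilde g$ be the component of $g$ in $\mathcal Z_1$. Then $q(\tilde g,\cdot)=q(g,\cdot)$ and $q(\tilde g)<0$, so $\tilde g\notin\ker\mathcal L$. Write $\xi\in\mathcal Z_1$ as $\xi=\xi_0+s\tilde g$ with $\xi_0\in\ker\mathcal L$. Then
$$q(\xi_0)+s^2|q(g)|=q(\xi)-2s\,q(\xi,g).$$
Since $q$ is coercive on $\ker\mathcal L$, it follows that
$$\|\xi\|^2\lesssim\max(q(\xi),0)+q(\xi,g)^2\qquad(\xi\in\mathcal Z_1).\tag{22}$$

**Step 2: exponential growth.** Let $\Psi(0)=U_0+\varepsilon g$ and write $D=D(\Psi(t))$. Let $[0,T_*)$ be the maximal interval on which the strong solution exists and $D<\delta_1$. Here $\delta_1<\delta_*$ is small, and the constants below do not depend on it.

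We have $E-E(U_0)=\varepsilon^2q(g)+O(\varepsilon^3)<0$. By (13), $D\gtrsim\varepsilon$ on $[0,T_*)$.

Let $u=\Phi(y)$ be as in Proposition 7, and put $\xi=\mathcal Ty$. Then $\|\xi\|\simeq D$ and
$$q(\xi)=E-E(U_0)+O(D^3)\le CD^3 .$$
The constraint gives $\mathcal L(\xi-c\psi)=O(D^2)$, so $\xi$ is within $O(D^2)$ of $\mathcal Z_1$. By (22), $|q(\xi,g)|\gtrsim D$ if $\delta_1$ is small.

Let $I=(i(u-U_0),g)$, so that $|I|\lesssim D$. By (17), (15) and (21),
$$\dot I=(\mathcal N(u),g)+\dot z(iu',g)+\dot\varphi(u,g)=q(\xi,g)+O(D^2).$$
Thus $|\dot I|\gtrsim D>0$, and $\dot I$ has constant sign. Put $\Lambda(t)=\varepsilon+\int_0^tD$. Then
$$\Lambda(t)\lesssim\varepsilon+|I(t)-I(0)|\lesssim D(t).$$

Conversely, (16) gives $r\lesssim\varepsilon+|c|$, and (15) gives $|c(t)|\lesssim\varepsilon+\int_0^tr\lesssim\Lambda(t)$. Therefore
$$\dot\Lambda=D\simeq\Lambda .$$
It follows that $\varepsilon e^{t/C}\le\Lambda(t)\lesssim\delta_1$, so $T_*\le K|\log\varepsilon|$.

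**Step 3: no blow-up before $T_*$.** As long as $\mathcal J\le\Lambda^2$, estimate (20) gives $N\lesssim\Lambda$. Then
$$\mathcal J(t)\lesssim\int_0^t\Lambda^3\lesssim\int_0^t\Lambda^2\dot\Lambda\lesssim\delta_1\Lambda(t)^2 .$$
For small $\delta_1$, this improves the assumption to $\mathcal J\le\Lambda^2/2$. By continuity, $N\lesssim\Lambda\lesssim\delta_1$ on $[0,T_*)$. Lemma 9 gives $T_*<T_{\max}$, and hence $D(\Psi(T_*))=\delta_1$. $\square$

## 6. The threshold

In this section $p'(0)=0$. Since $p$ is odd, $p(c)=O(c^3)$. By (7),
$$\sigma'(0)=-\frac14\int(1-U_0^2)<0 .$$

**Proposition 10.** *Let $\Psi$ be a strong solution in the tube. For every $R\ge2$ there is a $C^1$ function $\mathcal V_R(t)$ such that $|\mathcal V_R|\lesssim R^{1/2}r$ and*
$$\dot{\mathcal V}_R=\frac{p(c)-Q}{2|\sigma'(c)|}+O\big(r^2+p'(c)^2+R^{-1/2}r\big).\tag{23}$$
*The constants do not depend on $R$.*

*Proof.* **Step 1: the main term.** Let $\zeta$ be smooth and odd, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Let $\zeta_R(x)=\zeta(x)\chi(x/R)$, where $\chi\in C_c^\infty$ is even and equals $1$ on $[-1,1]$. The function
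$$\phi_c=\frac{\partial_cU_c}{\sigma'(c)}-i\zeta U_c$$
decays exponentially, together with its $(c,x)$-derivatives. Define
$$I_R=\big(i(u-U_c),\phi_c\big)+\frac12\int\zeta_R\,\rho .$$
By parity, $\int\zeta_R\rho_c=0$, so $|I_R|\lesssim R^{1/2}r$.

Both $\partial_cU_c$ and $\phi_c$ have odd real part and even imaginary part. Hence $(i\partial_cU_c,\phi_c)=0$. Put $Y=\phi_c+i\zeta_Ru$. By (15) and (17),
$$\dot I_R=(iu_t,Y)+O(r^2)=(\mathcal N_c(u),Y)+(\dot z-c)(iu',Y)+\dot\varphi\,(u,\phi_c)+O(r^2).$$

We evaluate the first two terms in the chart. Write $u=\Phi(y)$ and $Y=\Phi'(y)\hat y$. Explicitly, $\hat\vartheta=\operatorname{Im}(Y/u)$ on $|x|\ge\ell$, extended affinely, and $\hat w=e^{-i\vartheta}(Y-i\hat\vartheta u)$.

The term $i\zeta_Ru$ contributes $(0,\zeta_R)$ to $\hat y$, and this is within $O(R^{-1/2})$ of $(0,\zeta)$ in $\mathcal H$. By Lemma 5, (10) and exponential decay, the contribution of $\phi_c$ changes by $O(r)$ when $y$ is replaced by $y_c$. Therefore
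$$\hat y=\frac{\partial_cy_c}{\sigma'(c)}+O(r+R^{-1/2})\quad\text{in }\mathcal H.$$
Now $S_c'(y)=S_c''(y_c)(y-y_c,\cdot)+O(r^2)$ and $\mathbf Q'(y_c)(y-y_c)=Q-p(c)+O(r^2)$. So (11) and (12) give
$$2\sigma'(c)(\mathcal N_c(u),Y)=Q-p(c)+O(r^2+R^{-1/2}r),$$
$$-2\sigma'(c)(iu',Y)=p'(c)+O(r+R^{-1/2}).$$
With $\mu(c)=(U_c,\phi_c)$, we conclude that
$$\dot I_R=\frac{p(c)-Q}{2|\sigma'(c)|}+\mu(c)\dot\varphi+O\big(r^2+p'(c)^2+R^{-1/2}r\big).\tag{24}$$
The term $\mu(c)\dot\varphi$ is of first order in $r$ and cannot be treated as an error. We cancel it in the next two steps.

**Step 2: averages of the phase.** On $|x|>1$, put $\omega=u'/u$. Dividing (17) by $u$ and taking real parts gives
$$\partial_t(\vartheta+\varphi)=\big[\operatorname{Re}(\omega'+\omega^2-ic\omega)-V[u]\big]+(\dot z-c)\operatorname{Im}\omega .$$
The bracket vanishes when $u=U_c$. Define
$$\Theta=\varphi+\vartheta-\vartheta_c+\sigma(c)\operatorname{sgn}x .$$
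The function $\partial_c(\vartheta_c-\sigma(c)\operatorname{sgn}x)$ decays exponentially. By (9) and (15), on $|x|>1$ we therefore have
$$\Theta_t=G_0+\partial_xG_1+G_2,\qquad\|G_0\|_2+\|G_1\|_2+\|G_2\|_1+\|\Theta_x\|_2\lesssim r .$$

Fix $\gamma\in C_c^\infty(1,2)$ with $\int\gamma=1$. For $L\ge1$, set
$$\Theta_\pm(t,L)=\int\gamma(s)\Theta(t,\pm Ls)\,ds,\qquad\alpha=\frac{\Theta_++\Theta_-}2,\qquad\beta=\frac{\Theta_+-\Theta_-}2 .$$
Then
$$\partial_L\Theta_\pm=\pm\int s\gamma(s)\Theta_x(\pm Ls)\,ds,$$
$$\partial_t\Theta_\pm=\int\gamma(s)G_0(\pm Ls)\,ds\mp\frac1L\int\gamma'(s)G_1(\pm Ls)\,ds+O(r/L).$$
The inequalities of Minkowski and Cauchy–Schwarz give
$$\int_1^\infty\big(\alpha_t^2+\beta_t^2+\alpha_L^2+\beta_L^2\big)\,dL\lesssim r^2,\qquad|\alpha_t(L)|\lesssim L^{-1/2}r .\tag{25}$$
At $L=1$, we have $\alpha(1)=\varphi+O(r)$ and $\beta(1)=\sigma(c)+O(r)$.

**Step 3: the correction.** Since $\sigma'(0)\ne0$, there is $M\in C_c^\infty(\mathbb R)$ with $M(\sigma(c))=\mu(c)$ for small $c$. Define
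$$J_R=\mu(c)\big(\alpha(1)-\varphi\big)+\int_1^RM(\beta)\,\alpha_L\,dL .$$
By (25), $|J_R|\lesssim R^{1/2}r$. Integration by parts in $L$ gives
$$\frac d{dt}\int_1^RM(\beta)\alpha_L\,dL=\big[M(\beta)\alpha_t\big]_{L=1}^{L=R}+\int_1^RM'(\beta)(\beta_t\alpha_L-\beta_L\alpha_t)\,dL .$$
By (25), the last integral is $O(r^2)$ uniformly in $R$, and the boundary term at $R$ is $O(R^{-1/2}r)$. The boundary term at $1$ is $-\mu(c)\alpha_t(1)+O(r^2)$. The first term of $J_R$ has derivative $\mu(c)(\alpha_t(1)-\dot\varphi)+O(r^2)$. Hence
$$\dot J_R=-\mu(c)\dot\varphi+O(r^2+R^{-1/2}r).$$
By (24), $\mathcal V_R=I_R+J_R$ has the required properties. $\square$

**Proof of Theorem 3.** We have $Q=-2\varepsilon(iU_0',g)+O(\varepsilon^2)$, so $|Q|\simeq\varepsilon$. The symmetry $\Psi\mapsto-\Psi(t,-x)$ fixes $U_0$, preserves $D$ and reverses $Q$. We may thus assume $Q<0$. We have $|c(0)|\lesssim\varepsilon$, and in the tube (13) and (16) give
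$$C^{-1}r^2\le C\varepsilon^2+|Q|c+\int_0^cp .\tag{26}$$

*Proof of (b).* Fix a small $\theta\in(0,1)$, and then take $\varepsilon$ small. The implicit constants below do not depend on $\theta$. Let $[0,T_*)$ be the maximal interval on which the strong solution exists, lies in the tube, and satisfies $|c|<\theta\varepsilon^{1/m}$.

Put $\bar r=(\theta\varepsilon^{1+1/m})^{1/2}$. On $[0,T_*)$, (26) and $p(c)=O(c^m)$ give
$$r\lesssim\bar r,\qquad p(c)-Q\gtrsim\varepsilon,\qquad r^2+p'(c)^2\lesssim\varepsilon^{1+1/m}+\varepsilon^{2-2/m}=o(\varepsilon).$$
Choose $R^{1/2}=C_1\bar r/\varepsilon$, with $C_1$ a large constant. Note that $R\to\infty$ as $\varepsilon\to0$. By Proposition 10, $\dot{\mathcal V}_R\gtrsim\varepsilon$ and $|\mathcal V_R|\lesssim\bar r^2/\varepsilon$. Hence
$$T_*\lesssim\bar r^2/\varepsilon^2 .\tag{27}$$

On $[0,T_*)$ we have $D\lesssim|c|+r=o(1)$, so the solution stays away from the boundary of the tube. If $T_*<T_{\max}$, it follows that $|c(T_*)|=\theta\varepsilon^{1/m}$, and (15) gives $D^*\gtrsim\theta\varepsilon^{1/m}$. Otherwise $T_{\max}=T_*<\infty$.

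*Proof of (a).* Apply the preceding argument with $m=3$. It remains to exclude $T_*=T_{\max}$. By (27),
$$T_*\bar r\lesssim\bar r^3/\varepsilon^2=\theta^{3/2}.$$
As long as $\mathcal J\le\bar r^2$, estimate (20) gives $N\lesssim\bar r$, and then $\mathcal J\lesssim T_*\bar r^3\lesssim\theta^{3/2}\bar r^2$. For small $\theta$, continuity shows that $N\lesssim\bar r$ on all of $[0,T_*)$. Lemma 9 gives $T_*<T_{\max}$.

*Proof of (c).* Let $[0,T_*)$ be the maximal interval on which the strong solution exists and $D<\delta_1$. For a large constant $C_2$ and small $\varepsilon$, the right-hand side of (26) is negative at $c=-C_2\varepsilon$, while $c(0)>-C_2\varepsilon$. Hence $c>-C_2\varepsilon$ on $[0,T_*)$.

Since $p(c)\ge0$ for $c\geq0$, and $p(c)=O(\varepsilon^3)$ for $-C_2\varepsilon<c<0$, we get
$$p(c)-Q\simeq\varepsilon+|p(c)| .$$
As $p'\ge0$ and $p''(0)=0$,
$$\int_0^cp\le|c||p(c)|,\qquad p'(c)^2=2\int_0^cp'p''\lesssim|c||p(c)| .$$
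With (26), this yields
$$r^2+p'(c)^2\lesssim(\varepsilon+\delta_1)(\varepsilon+|p(c)|).$$
Take $R=\varepsilon^{-2}$, so that $R^{-1/2}r\lesssim\delta_1\varepsilon$. For small $\delta_1$, (23) gives $\dot{\mathcal V}_R\gtrsim\varepsilon$. Since $\mathcal V_R$ is bounded, $T_*<\infty$. Thus either $D(\Psi(T_*))=\delta_1$ or $T_{\max}=T_*<\infty$.

When $k\equiv0$, Lemma 9 excludes $T_*=T_{\max}$ in both (b) and (c). $\square$

## 7. Proof of Corollary 4

Part (i) follows from Theorems 1, 2 and 3(a), because $d(U_0+\varepsilon g,U_0)\lesssim\varepsilon$.

In (ii), $p$ is analytic and odd. Near $0$ it is therefore either strictly decreasing or nondecreasing. Theorem 1 applies in the first case. Theorem 2 or Theorem 3(c) applies in the second.

For (iii), put $H(\rho)=(1-\rho)\sqrt{1+2\kappa\rho}$ and $\tau=c^2/2$. By (5), (6) and the substitution $\rho_c=\tau+s^2$,
$$E(U_c)=2\int F(\rho_c)\,dx=2\sqrt2\int_0^{\sqrt{1-\tau}}H(\tau+s^2)\,ds .$$
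By (12), $\frac d{dc}E(U_c)=cp'(c)$. Since $H(1)=0$, we obtain
$$p'(c)=2\sqrt2\int_0^{\sqrt{1-\tau}}H'(\tau+s^2)\,ds .\tag{28}$$
An integration by parts gives
$$p'(0)=\sqrt2\Big(-1+\int_0^1\frac{H(s^2)-1}{s^2}\,ds\Big).$$
This is strictly increasing in $\kappa$, equals $-2\sqrt2$ at $\kappa=0$, and tends to $+\infty$ as $\kappa\to\infty$. Its unique zero $\kappa_0\approx3.636$ is the positive root of
$$(4\kappa-1)\operatorname{arsinh}\sqrt{2\kappa}=3\sqrt{2\kappa(1+2\kappa)}.$$
Theorems 1 and 2 settle the case $\kappa\ne\kappa_0$.

At $\kappa=\kappa_0$, we have
$$0=\int_0^1H'(s^2)\,ds=H'(1)-2\int_0^1s^2H''(s^2)\,ds .$$
Differentiating (28) in $\tau$ at $\tau=0$ then gives
$$p'''(0)=2\sqrt2\Big(\int_0^1H''(s^2)\,ds-\frac12H'(1)\Big)=2\sqrt2\int_0^1(1-s^2)H''(s^2)\,ds .$$
This is negative, because on $[0,1]$
$$H''(\rho)=-2\kappa(1+2\kappa\rho)^{-1/2}-\kappa^2(1-\rho)(1+2\kappa\rho)^{-3/2}<0 .$$
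Theorem 1 with $m=3$ gives stability with exponent $1/3$, and Theorem 3(a) shows that this exponent is optimal. $\square$
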